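\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\JJ}{\mathscr{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\DB}{DB}
\DeclareMathOperator{\DT}{DT}

\title{Substitution and multivariate $P$-Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Br\"and\'en and Leander proved that disjoint unions of labeled posets preserve the stability of multivariate $P$-Eulerian polynomials. A disjoint union is a substitution into an antichain. We determine all naturally labeled posets that can take the place of the antichain: they are the series-parallel ones. If stability is relaxed to the Lorentzian property, they are the regularly labeled posets of dimension at most two. It follows that the $P$-Eulerian polynomial of every naturally labeled poset of dimension two is ultra log-concave, which was known for width two. We also show that the Neggers--Stanley conjecture is false for naturally labeled graded posets.
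\end{abstract}
\maketitle

\section{Introduction}
The Eulerian polynomials count permutations by descents, and it is a classical fact that their zeros are real. Stanley \cite{Stan} attached a polynomial of this kind to every \emph{labeled poset}, that is, to every partial order $P=([n],\preceq)$ on $[n]=\{1,\ldots,n\}$. Let $\JJ(P)$ be the set of permutations $\pi=\pi_1\cdots\pi_n$ in which $i$ appears before $j$ whenever $i\prec j$. The \emph{$P$-Eulerian polynomial} is
$$
A_P(x):=\sum_{\pi\in\JJ(P)}x^{\des(\pi)+1},
$$
where $\des(\pi)$ is the number of $i<n$ with $\pi_i>\pi_{i+1}$. The labeling is \emph{natural} if $i\prec j$ implies $i<j$. All natural labelings of a poset give the same $A_P(x)$.

According to the Neggers--Stanley conjecture \cite{Ne,Brenti}, $A_P(x)$ should always be real-rooted. Wagner \cite{Wa1} proved this for series-parallel posets. Br\"and\'en \cite{NSC} found counterexamples, and Stembridge \cite{Stem} found naturally labeled ones. Two weaker problems remained. The first is real-rootedness for naturally labeled graded posets. Here unimodality is due to Reiner and Welker \cite{RW}, and real-rootedness was recently established for generalized snakes, crowns and zigzags \cite{BJ,CF,To}. The second is Brenti's conjecture \cite{Brenti} that the coefficients of $A_P(x)$ are log-concave. Alexandersson and Jal \cite{AJ} proved ultra log-concavity for naturally labeled posets of width two, using the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}. Ultra log-concavity under the product that corresponds to disjoint unions is treated in \cite{BFJ}.

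A polynomial in several variables is \emph{stable} if it has no zero with all coordinates in the open upper half-plane, see \cite{BB,Wa3}. Br\"and\'en and Leander \cite{BL} introduced a refinement $A_P(\zz)$ of $A_P(x)$ in $2n$ variables. Their main theorem says that $A_{P\sqcup Q}(\zz)$ is stable if $A_P(\zz)$ and $A_Q(\zz)$ are.

In this paper we replace the disjoint union by substitution into an arbitrary naturally labeled poset $R$. We prove that substitution into $R$ preserves stability if and only if $R$ is series-parallel (Theorem \ref{mainS}), and that it preserves the Lorentzian property if and only if $R$ is a regularly labeled poset of dimension at most two (Theorem \ref{mainL}). In both cases the property also passes back from the substitution to its parts. The second theorem rests on an explicit formula for the polynomial of a substitution (Theorem \ref{formula}).

These results bear on both problems above. We prove Brenti's conjecture, in its ultra log-concave form, for all naturally labeled posets of dimension at most two (Corollary \ref{ulc}). We do not settle it in general. By substituting into the smallest poset that is not series-parallel, we obtain naturally labeled graded posets for which $A_P(x)$ has non-real zeros (Theorem \ref{graded}). Finally we give a negative answer to a question in \cite{BL} on peak polynomials.

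\section{Multivariate $P$-Eulerian polynomials and substitution}\label{defs}
All posets are finite and nonempty. Each letter $i$ of a permutation $\pi\in\sym_n$ has a \emph{left side}, denoted $i$, and a \emph{right side}, denoted $i'$. Given signs $\epsilon,\delta\in\{+,-\}$, put $\pi_0=\epsilon\infty$ and $\pi_{n+1}=\delta\infty$. Call a side of a letter \emph{marked} if the neighbor on that side is larger than the letter. Define
$$
A^{\epsilon\delta}_P(\zz):=\sum_{\pi\in\JJ(P)}\ \prod_{e\text{ marked in }\pi}z_e,
\qquad\text{and}\qquad A_P^\epsilon:=A_P^{\epsilon+}.
$$
These polynomials are homogeneous and multi-affine. The polynomial $A_P(\zz)$ of \cite{BL} is $A^+_P$, and has degree $n+1$. The polynomial $A^-_P$ has degree $n$. Up to a monomial factor and a shift of indices it is $A_{P_0}(\zz)$, where $P_0$ is $P$ with a least element of least label adjoined.

A \emph{descent pair} of $\pi$ is a pair $(\pi_i,\pi_{i+1})$ with $1\le i<n$ and $\pi_i>\pi_{i+1}$. Its entries are its \emph{top} and its \emph{bottom}. If $P$ is naturally labeled and $\pi\in\JJ(P)$, they are incomparable.

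Let $R$ be a labeled poset on $[r]$, and let $P_1,\ldots,P_r$ be labeled posets with $n$ elements in total. Divide $[n]$ into consecutive intervals $V_1<\cdots<V_r$, called \emph{blocks}, with $|V_v|=|P_v|$. The \emph{substitution} $R[P_1,\ldots,P_r]$ has a shifted copy of $P_v$ on $V_v$. For $u\neq v$, an element of $V_u$ is below an element of $V_v$ exactly when $u\prec v$ in $R$. In formulas, the variables belonging to $P_v$ are always shifted along with its labels. For $r=2$ we get the disjoint union $P_1\sqcup P_2$ if $R$ is an antichain, the ordinal sum $P_1\oplus P_2$ if $1\prec2$, and a second ordinal sum $P_1\ominus P_2$ if $2\prec 1$.

A labeled poset is \emph{series-parallel} if it is built from one-element posets by these three operations. A naturally labeled poset is \emph{regular} if it has no elements
\begin{equation}\label{triple}
i<j<k\quad\text{with } i\prec k \text{ and } j\text{ incomparable to both } i \text{ and } k.
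\end{equation}
Both notions depend on the labeling.

\begin{remark}\label{perm}
A naturally labeled poset $R$ on $[r]$ is regular if and only if there is $p\in\sym_r$ such that
\begin{equation}\label{realizer}
u\prec v\iff u<v\text{ and }p_u<p_v.
\end{equation}
Indeed, direct comparable pairs towards the larger label and incomparable pairs towards the smaller one. The directed triangles of this tournament are the triples \eqref{triple}. Thus a poset has a regular labeling if and only if it has dimension at most two. The sets $\JJ(R)$ with $R$ regular are the lower intervals of the weak order, see \cite{BW}. A permutation is built from the one-letter permutation by direct and skew sums if and only if it avoids $2413$ and $3142$ \cite{BBL}. Hence a regular $R$ is series-parallel if and only if $p$ avoids these two patterns.
\end{remark}

\begin{example}\label{exN}
Let $\mathsf N$ be the poset on $[4]$ with relations $1\prec3$, $2\prec3$ and $2\prec4$. It is regular with $p=3142$, and is not series-parallel. We have $\JJ(\mathsf N)=\{1234,1243,2134,2143,2413\}$ and
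$$
A^-_{\mathsf N}=z_{1'}z_{3'}(z_{2'}z_{4'}+z_{2'}z_3+z_1z_{4'}+z_1z_3+z_1z_{2'}).
$$
\end{example}

Given $R$ and a sign $\epsilon$, let $\epsilon_v:=\epsilon$ if $v$ is minimal in $R$, and $\epsilon_v:=-$ otherwise. The next two theorems are proved in Section \ref{pres}.

\begin{theorem}\label{mainS}
For a naturally labeled poset $R$ on $[r]$ the following are equivalent.
\begin{enumerate}
\item $R$ is series-parallel.
\item For each sign $\epsilon$ and all labeled posets $P_1,\ldots,P_r$, the polynomial $A^\epsilon_{R[P_1,\ldots,P_r]}$ is stable if and only if every $A^{\epsilon_v}_{P_v}$ is stable.
\item $A_{R[P_1,\ldots,P_r]}(\zz)$ is stable whenever $P_1,\ldots,P_r$ are naturally labeled chains.
\end{enumerate}
\end{theorem}

For $r=2$ and $\epsilon=+$, the ``if'' direction of (2) consists of Theorem 2.2 and Lemma 5.4 of \cite{BL}.

A set $J\subset\NN^m$ is \emph{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is $j$ with $\alpha_j<\beta_j$ and $\alpha-\mathbf e_i+\mathbf e_j\in J$. A homogeneous polynomial of degree $d$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and the Hessian of each of its partial derivatives of order $d-2$ has at most one positive eigenvalue.

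\begin{theorem}\label{mainL}
For a naturally labeled poset $R$ on $[r]$ the following are equivalent.
\begin{enumerate}
\item $R$ is regular.
\item For each sign $\epsilon$ and all labeled posets $P_1,\ldots,P_r$, the polynomial $A^\epsilon_{R[P_1,\ldots,P_r]}$ is Lorentzian if and only if every $A^{\epsilon_v}_{P_v}$ is Lorentzian.
\item $A_{R[P_1,\ldots,P_r]}(\zz)$ is Lorentzian whenever $P_1,\ldots,P_r$ are naturally labeled chains.
\end{enumerate}
\end{theorem}

\begin{remark}
It matters that the blocks are intervals. If $P$ consists of the two chains $1\prec3$ and $2\prec4$, then
$$
\frac{A_P(\zz)}{z_1z_{1'}}=z_{2'}z_{3'}z_{4'}+z_{2'}z_3z_{3'}+z_2z_{2'}z_{4'}+z_2z_{3'}z_{4'}+z_2z_3z_{3'}+z_2z_{2'}z_{3'}.
$$
The monomials $z_2z_3z_{3'}$ and $z_2z_{2'}z_{4'}$ occur, while $z_2z_3z_{2'}$ and $z_2z_3z_{4'}$ do not. So the support is not M-convex, and $A_P(\zz)$ is not stable by (L1) below. Hence Corollaries 2.3 and 5.5 of \cite{BL}, which allow interleaved labels, do not hold as stated. Their Theorem 2.2 is not affected.
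\end{remark}

\section{A formula for substitutions}
Put $\chi(+)=1$ and $\chi(-)=0$. For a labeled poset $Q$ on $[k]$ define a power series in $s$ and $t$ by
\begin{equation}\label{K}
K^\epsilon_Q:=\frac{t^{\chi(\epsilon)}}{(1-st)^k}\prod_e(1+tz_e)\cdot A^\epsilon_Q\left(\frac{\zz+s}{1+t\zz}\right).
\end{equation}
The product is over all $2k$ sides, and the substitution is made in each variable. Let $K^\epsilon_Q(a,b)$ be the coefficient of $s^at^b$. It is a polynomial in $\zz$ with nonnegative integer coefficients.

For a regular poset $R$ on $[r]$, let $\MM^\epsilon_R$ be the set of $(a,b)\in\NN^r\times\NN^r$ with $\sum_v(b_v-a_v)=\chi(\epsilon)$ for which there are numbers $f_{uv}\in\NN$, indexed by the incomparable pairs $u<v$, such that
$$
\sum_uf_{uv}=a_v\ \text{ for all }v,\qquad \sum_vf_{uv}\le b_u\ \text{ for all }u.
$$

\begin{theorem}\label{formula}
If $R$ is regular and $P=R[P_1,\ldots,P_r]$, then
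$$
A^\epsilon_P=\sum_{(a,b)\in\MM^\epsilon_R}\ \prod_{v=1}^rK^{\epsilon_v}_{P_v}(a_v,b_v).
$$
\end{theorem}

\begin{proof}
We insert the letters in increasing order, as in the Fran\c con--Viennot bijection \cite{FV}, but a block at a time. \emph{Stage $v$} of a permutation $\pi$ is the word obtained from $\pi_0\pi_1\cdots\pi_{n+1}$, where $\pi_{n+1}=+\infty$, by replacing each maximal factor of entries from $V_{v+1}\cup\cdots\cup V_r\cup\{+\infty\}$ by a \emph{gap} $\square$. Every stage ends with a gap. We call the other gaps \emph{open}.

One passes from stage $v-1$ to stage $v$ by replacing each gap by a nonempty word in $\square$ and the letters of $V_v$, without adjacent gaps, so that each letter is used once. The last symbol must remain a gap, and so must the first if $\epsilon=+$. A sequence of $r$ such steps comes from a permutation, necessarily unique, if and only if it ends with exactly $\chi(\epsilon)$ open gaps.

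Let $p$ be as in \eqref{realizer}. The \emph{level} of an open gap is the least $p_u$ such that a letter of $V_u$ lies to its right. The last gap has level $\infty$. Levels increase weakly from left to right. Call a gap of stage $v-1$ \emph{available} if its level exceeds $p_v$. By \eqref{realizer}, a permutation lies in $\JJ(P)$ if and only if, for each $v$, the letters of $V_v$ are put into available gaps and appear in the order of a linear extension $\sigma=\sigma_1\cdots\sigma_k$ of the copy of $P_v$.

We count the possibilities for step $v$ with a given $\sigma$. Write $\circ$ for each maximal factor of letters inserted earlier. Read the new word from the place where the first available gap began, up to and including the symbol after $\sigma_k$. We get a word
$$
\theta_0\sigma_1\theta_1\sigma_2\cdots\sigma_k\theta_k
$$
that determines the step. Each $\theta_i$ alternates between $\circ$ and $\square$, and $\theta_k$ is a single symbol. The word $\theta_0$ is empty or begins with $\square$. It is required to be nonempty exactly when $\epsilon=+$ and the first gap is available, that is, when $\epsilon_v=+$. Let $a_v$ be the number of symbols $\circ$ in this word, and $b_v$ the number of symbols $\square$ before $\sigma_k$. A word of this form describes a possible step if and only if at least $a_v$ open gaps are available.

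The marks on the letters of $V_v$ are decided in this step: a side facing $\square$ is marked, and a side facing $\circ$ is not. Weight the word by $s^{a_v}t^{b_v}$ times the variables of its marked sides. For $0<i<k$, let $e$ and $\bar e$ be the sides adjacent to $\theta_i$, where $e$ belongs to the smaller of $\sigma_i$ and $\sigma_{i+1}$. The choices of $\theta_i$ contribute
$$
z_e+\frac{s+tz_ez_{\bar e}+st(z_e+z_{\bar e})}{1-st}=\frac{(z_e+s)(1+tz_{\bar e})}{1-st}.
$$
The choices of $\theta_k$ contribute $z_{\sigma_k'}+s$. Those of $\theta_0$ contribute $(1+tz_{\sigma_1})/(1-st)$ if $\epsilon_v=-$, and $t(z_{\sigma_1}+s)/(1-st)$ if $\epsilon_v=+$. Multiplying and summing over $\sigma$ gives \eqref{K}. So the steps with given $(a_v,b_v)$ have total weight $K_{P_v}^{\epsilon_v}(a_v,b_v)$, provided that at least $a_v$ open gaps are available.

Consider the multiset of levels of open gaps, which is empty at stage $0$. Step $v$ uses up the first $a_v$ available gaps and creates $b_v$ gaps of level $p_v$. The other gaps keep their levels; if $\theta_k=\square$, it inherits the level of the gap that received $\sigma_k$. Thus step $v$ removes the $a_v$ smallest entries exceeding $p_v$, and then adds $b_v$ copies of $p_v$. This depends only on $(a_v,b_v)$. It remains to show that all $r$ removals are possible, with $\chi(\epsilon)$ entries left at the end, if and only if $(a,b)\in\MM_R^\epsilon$.

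The number of entries left is $\sum_v(b_v-a_v)$. Elements $u<v$ are incomparable if and only if $p_u>p_v$. So the numbers $f_{uv}$ exist if and only if all removals are possible when step $v$ may remove \emph{any} $a_v$ entries exceeding $p_v$. Suppose that in such a run step $v$ removes an entry $q$ and leaves an entry $q'$ with $p_v<q'<q$. We may exchange the roles of these two entries, since any later step that can remove $q'$ can remove $q$. Doing this repeatedly, for $v=1,\ldots,r$ in turn, gives a run that always removes the smallest entries.
\end{proof}

\begin{corollary}\label{match}
Let $P$ be a regular poset on $[n]$ and let $X,Y\subseteq[n]$. The number of $\pi\in\JJ(P)$ whose descent pairs have set of tops $X$ and set of bottoms $Y$ is
$$
|\{m\in\NN^n:(m+\mathbf 1_X,m+\mathbf 1_Y)\in\MM^-_P\}|.
$$
In particular, it is positive if there is a bijection $X\to Y$ that takes each element to a smaller element incomparable to it.
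\end{corollary}

\begin{proof}
Apply Theorem \ref{formula} with one-element blocks, for which $K^-=(z_{v'}+s)(1+tz_v)/(1-st)$. For the last statement take $m=0$.
\end{proof}

\section{Substitutions preserving stability and the Lorentzian property}\label{pres}
The class of polynomials that are stable or zero is closed under products, limits of bounded degree, positive scaling and identification of variables, real specialization, and differentiation \cite[Section 2]{Wa3}. Hence it is closed under taking the coefficient of a power of a variable. Let $\Nor$ be the linear operator $\xx^\alpha\mapsto\xx^\alpha/\alpha!$. We need the following results from Sections 2 and 3 of \cite{BH}.

\begin{theorem}[Br\"and\'en--Huh]\leavevmode
\begin{itemize}
\item[(L1)] A homogeneous stable polynomial with nonnegative coefficients is Lorentzian.
\item[(L2)] The Lorentzian property is preserved by limits, products, differentiation and nonnegative linear changes of variables, and hence by taking the coefficient of a power of a variable.
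\item[(L3)] If $J$ is M-convex, then $\Nor(\sum_{\alpha\in J}\xx^\alpha)$ is Lorentzian.
\item[(L4)] If $f$ is Lorentzian, so is $\Nor(f)$. If $\Nor(f)$ and $\Nor(g)$ are Lorentzian, so is $\Nor(fg)$.
\item[(L5)] Let $T$ be a homogeneous linear map from the multi-affine polynomials in $\zz$ to a polynomial ring. If $T(\prod_e(z_e+w_e))$ is Lorentzian, then $T$ preserves the Lorentzian property.
\item[(L6)] If $\sum_{k=0}^dh_kx^ky^{d-k}$ is Lorentzian, then $h_k/\binom dk$ is a log-concave sequence without internal zeros.
\end{itemize}
\end{theorem}

We begin with the passage from a substitution to its parts.

\begin{lemma}\label{back}
Let $R$ be naturally labeled and $P=R[P_1,\ldots,P_r]$. If $A^\epsilon_P$ is stable, then so is every $A^{\epsilon_v}_{P_v}$. The same holds for the Lorentzian property.
\end{lemma}

\begin{proof}
For $v=1,\ldots,r-1$ in turn, keep only the terms of lowest degree in the variables of $U_v=V_1\cup\cdots\cup V_v$. This is a limit of rescalings, so it preserves both properties. The number of marked sides in $U_v$ is $|U_v|$ plus the number of maximal factors formed by its letters, where a factor that follows $-\infty$ is not counted.

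If $\epsilon=-$, the surviving permutations are those in which every $U_v$ is a prefix, and we obtain $\prod_vA^-_{P_v}$. If $\epsilon=+$, they are those in which every $U_v$ is a factor. For $v>1$, a linear extension of block $v$ is then cut in two and placed around $U_{v-1}$, and the left piece must be empty unless $v$ is minimal. We obtain
$$
A^+_{P_1}\prod_{v>1\text{ minimal}}\Big(\sum_e\frac{\partial A^+_{P_v}}{\partial z_e}\Big)\prod_{v\text{ not minimal}}A^-_{P_v}.
$$
The factors involve disjoint sets of variables, so each can be isolated by taking coefficients. Finally, for any $Q$ we have $A^+_Q=z_1z_{1'}f$, and $f$ is the coefficient of $z_1^1z_{1'}^0$ in $\sum_e\partial A^+_Q/\partial z_e$.
\end{proof}

The case $\epsilon=\delta=+$ of the next lemma is the main theorem of \cite{BL}, and the identity \eqref{shuffle} adapts their Lemma 2.4.

\begin{lemma}\label{union}
If $A_P^{\epsilon\delta}$ and $A_Q^{\epsilon\delta}$ are stable, then so is $A^{\epsilon\delta}_{P\sqcup Q}$. Moreover, for all $P$ and $Q$,
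\begin{equation}\label{ordinal}
A^{\epsilon\delta}_{P\oplus Q}=A_P^{\epsilon+}A_Q^{-\delta}\qquad\text{and}\qquad A^{\epsilon\delta}_{P\ominus Q}=A_Q^{\epsilon-}A_P^{+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Linear extensions of ordinal sums are concatenations, which gives \eqref{ordinal}.

Let $f=A_P^{\epsilon\delta}$, $g=A_Q^{\epsilon\delta}$ and $n=|P|$. Let $\partial^S=\prod_{e\in S}\partial/\partial z_e$. Let $\eta^T$ set the variables indexed by $T$ to zero and then multiply by $\prod_{e\in T}z_e$. Given linear extensions $\pi$ of $P$ and $\sigma$ of the shifted $Q$, attach each boundary entry $-\infty$ to $\pi$, and each boundary entry $+\infty$ to $\sigma$. The spaces between consecutive entries of $\pi$ then correspond to its unmarked sides, and those of $\sigma$ to its marked sides. A shuffle is obtained by cutting $\pi$ at a set $T$ of spaces, cutting $\sigma$ at a set $S$, and interleaving the pieces. The first and last pieces are prescribed, so $|S|-|T|=d$, where $d=\chi(\epsilon)+\chi(\delta)-1$. In the shuffle the sides in $T$ become marked, those in $S$ become unmarked, and the others are unchanged. Hence
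\begin{equation}\label{shuffle}
A^{\epsilon\delta}_{P\sqcup Q}=\sum_{|S|=|T|+d}\eta^Tf\cdot\partial^Sg.
\end{equation}
Since $yz/(y+z)=(1/y+1/z)^{-1}$ lies in the upper half-plane when $y$ and $z$ do, the polynomials
$$
\sum_Ty^{2n-|T|}\eta^Tf=\prod_e(y+z_e)\cdot f\Big(\frac{y\zz}{y+\zz}\Big)\qquad\text{and}\qquad\sum_Sy^{|S|}\partial^Sg=g(\zz+y)
$$
are stable. The coefficient of $y^{2n+d}$ in their product is \eqref{shuffle}.
\end{proof}

Let $\DD$ be the class of homogeneous polynomials $f$ such that $\Nor(f)$ is Lorentzian. By (L2) and (L4), it contains the Lorentzian polynomials and is closed under products and under taking coefficients. Products in $\DD$ were used to study integer flows and contingency tables in \cite{HMMS,BLP}, and we apply the same idea to Theorem \ref{formula}.

\begin{lemma}\label{block}
Let $Q$ be a labeled poset on $[k]$ such that $A_Q^\epsilon$ is Lorentzian, and let $m\ge2k$. Then
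$$
\widehat K_Q^\epsilon(s,y):=\sum_{a\ge0}\sum_{b=0}^mK^\epsilon_Q(a,b)\,s^ay^{m-b},
$$
as a polynomial in $\zz$, $s$ and $y$, belongs to $\DD$.
\end{lemma}

\begin{proof}
Let $C=\{1,1'\}$ if $\epsilon=+$, and $C=\{1'\}$ otherwise. Let $E$ be the set of remaining sides. The sides in $C$ are always marked, so $A^\epsilon_Q=f\prod_{e\in C}z_e$, where $f$ is Lorentzian of degree $k-1$ in the variables indexed by $E$. Put
$$
G(s,t)=\sum_{i,j}G_{ij}s^it^j:=\prod_{e\in E}(1+tz_e)\cdot f\Big(s+\frac{\zz}{1+t\zz}\Big).
$$
The linear map $f\mapsto y^{|E|}G(s,1/y)$ takes $\prod_{e\in E}(z_e+w_e)$ to the stable polynomial $\prod_{e\in E}\big(yz_e+(s+w_e)(y+z_e)\big)$. Let $\mu=m-\chi(\epsilon)$, so that $\mu\geq|E|$. By (L1), (L2) and (L5), $y^\mu G(s,1/y)$ is Lorentzian. By (L4), so is
$$
H(s,y):=\sum_{i,j}G_{ij}\frac{s^i}{i!}\frac{y^{\mu-j}}{(\mu-j)!}.
$$
Now
$$
\frac{s}{1-st}+\frac{z}{1+tz}=\frac{z+s}{(1-st)(1+tz)}.
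$$
As $f$ is homogeneous of degree $k-1$, this gives $K^\epsilon_Q=t^{\chi(\epsilon)}F\prod_{e\in C}(z_e+s)$, where
$$
F=\frac1{1-st}\,G\Big(\frac s{1-st},t\Big)=\sum_{i,j,l}\binom{i+l}lG_{ij}s^{i+l}t^{j+l}.
$$
Therefore $\widehat K^\epsilon_Q=\widehat F\prod_{e\in C}(z_e+s)$, where
$$
\widehat F=\sum_{i}\sum_{j+l\le\mu}\binom{i+l}lG_{ij}s^{i+l}y^{\mu-j-l}.
$$
By the binomial theorem $\Nor(\widehat F)=H(s,y+s)$, which is Lorentzian by (L2). Thus $\widehat K^\epsilon_Q$ is a product of members of $\DD$.
\end{proof}

\begin{lemma}\label{insert}
Let $P$ be naturally labeled, and let $\sigma$ be a linear extension of an induced subposet. Then some $\pi\in\JJ(P)$ has the same descent pairs as $\sigma$.
\end{lemma}

\begin{proof}
Insert the missing letters one at a time into the word $(-\infty)\sigma(+\infty)$. To insert $x$, let $y$ be the last letter with $y\prec x$, or $-\infty$ if there is none. Let $\bar y$ be the first letter with $x\prec\bar y$, or $+\infty$ if there is none. Then $y$ comes before $\bar y$, and $y<x<\bar y$. So somewhere from $y$ to $\bar y$ an entry smaller than $x$ is directly followed by one larger than $x$. Put $x$ between them.
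\end{proof}

To detect failure of the two properties we specialize $A_P(\zz)$. Let $\DT(\pi)$ be the set of tops of descent pairs, and let $\DB(\pi)$ consist of $\pi_1$ and the bottoms. Always $1\in\DB(\pi)$, and $\pi_1=1$ if $1$ is not a bottom. Let $X_1,X_2,Y_1,Y_2$ be disjoint $q$-subsets of $[n]\setminus\{1\}$. Let $c(\alpha_1,\alpha_2,\beta_1,\beta_2)$ count the $\pi\in\JJ(P)$ such that
\begin{gather*}
\DT(\pi)\subseteq X_1\cup X_2,\qquad\DB(\pi)\subseteq\{1\}\cup Y_1\cup Y_2,\\
|\DT(\pi)\cap X_i|=\alpha_i,\qquad|\DB(\pi)\cap Y_i|=\beta_i\qquad(i=1,2).
\end{gather*}
This number is zero unless $\alpha_1+\alpha_2=\beta_1+\beta_2$. The polynomial
\begin{equation}\label{spec}
\sum c(\alpha_1,\alpha_2,\beta_1,\beta_2)\,x_1^{q-\alpha_1}x_2^{q-\alpha_2}y_1^{\beta_1}y_2^{\beta_2}
\end{equation}
is obtained from $A_P(\zz)$ by taking coefficients and identifying variables.

\begin{proof}[Proof of Theorem \ref{mainL}]
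(1)$\Rightarrow$(2). One direction is Lemma \ref{back}. For the other, let every $A_{P_v}^{\epsilon_v}$ be Lorentzian, and let $P=R[P_1,\ldots,P_r]$. Only finitely many terms in Theorem \ref{formula} are nonzero. Choose $m\ge2|P|$ larger than all $a_v$ and $b_v$ in these terms. The polynomial
$$
(y_1+\cdots+y_r)^{\chi(\epsilon)}\prod_{v=1}^r\Big(s_v+\sum_{u<v,\ u\not\prec v}y_u\Big)^m
$$
is Lorentzian by (L1). By (L3), the sum of the monomials in its support belongs to $\DD$. This sum is
$$
\Lambda=\sum_{\substack{(a,b)\in\MM^\epsilon_R\\ a_1,\ldots,a_r\le m}}\ \prod_{v=1}^rs_v^{m-a_v}y_v^{b_v}.
$$
By Lemma \ref{block}, $\Lambda\prod_v\widehat K^{\epsilon_v}_{P_v}(s_v,y_v)$ belongs to $\DD$. By Theorem \ref{formula}, its coefficient of $\prod_vs_v^my_v^m$ is $A_P^\epsilon$. Hence $A^\epsilon_P\in\DD$. Since $\Nor$ fixes multi-affine polynomials, $A^\epsilon_P$ is Lorentzian.

(2)$\Rightarrow$(3). The polynomials of a chain are monomials.

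(3)$\Rightarrow$(1). Suppose that $R$ has a triple \eqref{triple}, and substitute an eight-element chain for each element. Let $Y_2$ and $X_1$ be the lower and the upper half of $V_j$, and let $Y_1$ and $X_2$ be the upper halves of $V_i$ and $V_k$. Alternating the letters of $X_1$ and $Y_1$ and applying Lemma \ref{insert} gives $c(4,0,4,0)>0$. In the same way $c(0,4,0,4)>0$. An M-convex set contains all lattice points of its convex hull \cite[Chapter 4]{Mu}. So if \eqref{spec} is Lorentzian, some $\pi$ is counted by $c(2,2,2,2)$.

At most one descent pair of $\pi$ has bottom $1$. Also $Y_2$ lies below $X_1$, and $Y_1$ lies below $X_2$. Hence $\pi$ has descent pairs $(x,y)\in X_1\times Y_1$ and $(\bar x,\bar y)\in X_2\times Y_2$. Since $y\prec\bar x$ and $\bar y\prec x$, each of the letters $x,y,\bar x,\bar y,x$ comes before the next in $\pi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainS}]
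(1)$\Rightarrow$(2). One direction is Lemma \ref{back}. The other follows from Lemma \ref{union} by induction on $r$, for both signs at once, since for $r>1$ the poset $R$ is of the form $R'\sqcup R''$ or $R'\oplus R''$. The implication (2)$\Rightarrow$(3) is as before.

(3)$\Rightarrow$(1). By (L1) and Theorem \ref{mainL}, $R$ is regular. Suppose it is not series-parallel. By Remark \ref{perm}, $p$ has the pattern $3142$ or $2413$ in some positions $i_1<i_2<i_3<i_4$. Let $(v_1,v_2,u_1,u_2)$ be $(i_4,i_2,i_1,i_3)$ in the first case, and $(i_3,i_4,i_2,i_1)$ in the second. In both cases $u_1<v_1$, $u_1<v_2$ and $u_2<v_1$ are incomparable pairs, and the other three pairs are comparable.

Let $P$ be obtained by substituting chains with $2M+1$ elements for these four elements, and one-element posets for the others. Then $P$ is regular. Let $X_i$ and $Y_i$ consist of the $2M$ largest letters of $V_{v_i}$ and $V_{u_i}$, and put $c_j=c(M,M-j,M,M-j)$. Take the coefficient of $x_1^My_1^M$ in \eqref{spec} and set $y_2=1$. This shows that $\sum_jc_jx^{M+j}$ is real-rooted. A top in $X_2$ is followed by $1$ or by one of the $M$ letters of $\DB(\pi)\cap Y_1$, so $c_j=0$ for $j<-1$. By Newton's inequalities for $\sum_jc_jx^{j+1}$, the sequence $(j+1)!\,c_j$ is log-concave without internal zeros. Hence
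\begin{equation}\label{newton}
\frac{c_j^2}{c_0c_{2j}}\ge\frac{(2j+1)!}{((j+1)!)^2}
\end{equation}
whenever $j\geq0$ and $c_0c_{2j}>0$.

For $0\le j\le M$, any subsets of $X_1,X_2,Y_1,Y_2$ of sizes $M,M-j,M,M-j$ can be matched as in Corollary \ref{match}. Indeed, match the subset of $X_2$ into that of $Y_1$, the subset of $Y_2$ into that of $X_1$, and the remaining letters with each other. Moreover, the four long blocks form two chains. Thus
$$
\binom{2M}M^2\binom{2M}{M-j}^2\le c_j\le|\JJ(P)|\le(8M+r)^r\,2^{8M+4}.
$$
For $0\le j\le2\sqrt M$ and large $M$, the left side is at least a positive constant times $2^{8M}/M^2$. For $j=\lfloor\sqrt M\rfloor$ the left side of \eqref{newton} is therefore bounded by a polynomial in $M$, while the right side is at least $4^j/(j+1)^2$. This is a contradiction for large $M$.
\end{proof}

\section{Applications}
The first application is a multivariate version of Wagner's theorem \cite{Wa1}. The labeling need not be natural.

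\begin{corollary}
If $P$ is a series-parallel labeled poset, then $A_P(\zz)$ is stable.
\end{corollary}

\begin{proof}
By Lemma \ref{union} and induction, all four polynomials $A^{\epsilon\delta}_P$ are stable.
\end{proof}

\begin{corollary}\label{ulc}
Let $P$ be a naturally labeled poset on $[n]$ of dimension at most two, and let $h_k$ be the number of $\pi\in\JJ(P)$ with $k$ descents. Then $h_0,\ldots,h_{n-1}$ has no internal zeros, and
$$
\frac{h_k^2}{\binom{n-1}k^2}\ge\frac{h_{k-1}}{\binom{n-1}{k-1}}\cdot\frac{h_{k+1}}{\binom{n-1}{k+1}}\qquad\text{for }0<k<n-1.
$$
\end{corollary}

\begin{proof}
We may assume that the labeling is regular. By Theorem \ref{mainL} with one-element blocks, $A_P(\zz)/(z_1z_{1'})$ is Lorentzian. Setting $z_i=x$ and $z_{i'}=y$ gives $\sum_kh_kx^ky^{n-1-k}$, and (L6) applies.
\end{proof}

The dimension of a poset is at most its width, so Corollary \ref{ulc} covers the posets treated in \cite{AJ}. It also covers posets of arbitrary width, among them all fences and the posets of cells of all skew Young diagrams. Equivalently, the number of descents has an ultra log-concave distribution on every lower interval of the weak order on $\sym_n$. The next corollary shows that $A^-_P$ is Lorentzian for no natural labeling of a poset of higher dimension.

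\begin{corollary}
Let $P$ be naturally labeled. Then $A_P^-$ is Lorentzian if and only if $P$ is regular.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{mainL}. Suppose that $P$ has a triple \eqref{triple}. By Lemma \ref{insert}, one linear extension has $(j,i)$ as its only descent pair, and another has $(k,j)$. If the support is M-convex, we can replace $z_{k'}$ by $z_{j'}$ or by $z_j$ in the monomial of the first. The corresponding linear extension contains the factor $ki$ or $kji$, which contradicts $i\prec k$.
\end{proof}

A poset is \emph{graded} if all its maximal chains have the same number of elements. Let $B_q$ be the ordinal sum, under $\oplus$, of six antichains with $q$ elements each. Let $C_q$ be the ordinal sum of an antichain with $3q$ elements and five one-element posets, in this order. With $\mathsf N$ as in Example \ref{exN}, define
$$
G_q:=\mathsf N[C_q,B_q,B_q,C_q].
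$$
This poset is naturally labeled, regular, and has $18q+10$ elements. It is graded, since each maximal chain takes six elements from each of two blocks. Like Br\"and\'en \cite{NSC}, we detect non-real zeros in a scaling limit.

\begin{theorem}\label{graded}
For all sufficiently large $q$, the polynomial $A_{G_q}(x)$ has non-real zeros. Hence the Neggers--Stanley conjecture fails for naturally labeled graded posets.
\end{theorem}

\begin{proof}
Let $n=18q+10$ and $W(x)=A_{G_q}(x)/x$. Let $\Omega_k$ be the number of order-preserving maps $G_q\to\{0,\ldots,k\}$. By \cite{Stan},
$$
W(x)=(1-x)^{n+1}\sum_{k\ge0}\Omega_kx^k.
$$
Let $e_i$ be the number of order-preserving maps $C_q\to\{0,\ldots,i\}$, and let $g_i$ be the number of order-preserving maps $B_q\to\NN$ with largest value $i$. Classify the maps counted by $\Omega_k$ by their largest value $i$ on the second block and their smallest value $i+j$ on the third. The first block is then mapped into $\{0,\ldots,i+j\}$, and the fourth into $\{i,\ldots,k\}$. Since $B_q$ is self-dual,
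$$
\Omega_k=\sum_{i+j+l=k}g_i\,g_l\,e_{i+j}\,e_{j+l}.
$$
Put $L=2^q$. Recording by how much each of the six antichains raises the largest value, we find
$$
\sum_ig_ix^i=\Big(\sum_{d\ge0}\big((d+1)^q-d^q\big)x^d\Big)^6.
$$
Since $d+1<2^d$ for $d\ge2$, it follows that $g_i/L^i\to\binom6i$ as $q\to\infty$. Next, $(i+1)^{3q}\le e_i\le(i+1)^{3q+5}$, and $(i+1)^3/2^i$ attains its maximum over $\NN$ only at $i=3$. So $\bar e_i:=L^{3-i}e_i/e_3$ tends to $0$ for $i\neq3$, and $\bar e_3=1$. Hence
$$
\frac{L^6}{e_3^2}\cdot\frac{\Omega_k}{L^{2k}}=\sum_{i+j+l=k}\frac{g_i}{L^i}\,\frac{g_l}{L^l}\,\bar e_{i+j}\,\bar e_{j+l}\longrightarrow
\begin{cases}\binom6{k-3}^2&\text{if }3\le k\le6,\\0&\text{otherwise.}\end{cases}
$$
Also $(1-x/L^2)^{n+1}\to1$ coefficientwise, because $n/L^2\to0$. We conclude that, coefficientwise,
$$
\frac{L^6}{e_3^2}\,W(x/L^2)\longrightarrow x^3(1+36x+225x^2+400x^3).
$$
By the Aissen--Schoenberg--Whitney theorem \cite{ASW}, a nonzero polynomial $\sum_ka_kx^k$ with nonnegative coefficients is real-rooted if and only if all minors of the matrix $(a_{j-i})_{i,j\geq 0}$ are nonnegative. This condition passes to coefficientwise limits. If $W$ were real-rooted for infinitely many $q$, the cubic above would thus be real-rooted. But its discriminant is $-602100$.
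\end{proof}

We end with peak polynomials. With $\pi_0=\pi_{n+1}=+\infty$, let $\mathrm{PV}(\pi)$ be the set of letters that are larger than both their neighbors or smaller than both, and let
$$
\bar A_P(\zz):=\sum_{\pi\in\JJ(P)}\prod_{i\in\mathrm{PV}(\pi)}z_i.
$$
A polynomial is \emph{Hurwitz stable} if it has no zero with all coordinates in the open right half-plane. It is asked in \cite[Section 5]{BL} whether disjoint unions preserve Hurwitz stability of $\bar A_P$.

\begin{proposition}
There are naturally labeled posets $P$ and $Q$ such that $\bar A_P$ and $\bar A_Q$ are Hurwitz stable, but $\bar A_{P\sqcup Q}$ is not.
\end{proposition}

\begin{proof}
Let $Q$ have one element, so that $\bar A_Q=z_1$. Let $P$ be the poset on $[7]$ generated by $1\prec3$ and $1\prec2\prec4\prec5\prec6\prec7$. Its six linear extensions give
$$
\bar A_P=z_1\big(1+z_3(z_2+z_4+z_5+z_6+z_7)\big).
$$
This is Hurwitz stable, since $1/z_3+z_2+z_4+\cdots+z_7$ has positive real part when the variables do.

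The letter $8$ belongs to $\mathrm{PV}$ exactly when it is inserted between two letters of $\pi\in\JJ(P)$. The larger of these two then enters or leaves $\mathrm{PV}$, and no other letter is affected. Summing over the $36$ insertions and setting $z_1=1$, $z_2=x$ and $z_4=\cdots=z_7=y$, we get
$$
\frac{\partial\bar A_{P\sqcup Q}}{\partial z_8}=3x+4y+z_3(9+8xy+12y^2).
$$
For $x=\tau-4\sqrt{-1}$ and $y=\tau+3\sqrt{-1}$ this vanishes at $z_3=7\tau/3+O(\tau^2)$, which has positive real part for small $\tau>0$. A nonzero partial derivative of a Hurwitz stable polynomial is Hurwitz stable, so $\bar A_{P\sqcup Q}$ is not.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASW} M.~Aissen, I.~J.~Schoenberg and A.~M.~Whitney, On the generating functions of totally positive sequences I, J. Analyse Math. 2 (1952), 93--103.
\bibitem{AJ} P.~Alexandersson and A.~Jal, Rook matroids and log-concavity of $P$-Eulerian polynomials, arXiv:2410.00127.
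\bibitem{BW} A.~Bj\"orner and M.~L.~Wachs, Permutation statistics and linear extensions of posets, J. Combin. Theory Ser. A 58 (1991), 85--114.
\bibitem{BB} J.~Borcea and P.~Br\"and\'en, The Lee--Yang and P\'olya--Schur programs I, Invent. Math. 177 (2009), 541--569.
\bibitem{BBL} P.~Bose, J.~F.~Buss and A.~Lubiw, Pattern matching for permutations, Inform. Process. Lett. 65 (1998), 277--283.
\bibitem{NSC} P.~Br\"and\'en, Counterexamples to the Neggers--Stanley conjecture, Electron. Res. Announc. Amer. Math. Soc. 10 (2004), 155--158.
\bibitem{BFJ} P.~Br\"and\'en, L.~Ferroni and K.~Jochemko, Preservation of inequalities under Hadamard products, preprint (2024).
\bibitem{BH} P.~Br\"and\'en and J.~Huh, Lorentzian polynomials, Ann. of Math. 192 (2020), 821--891.
\bibitem{BLP} P.~Br\"and\'en, J.~Leake and I.~Pak, Lower bounds for contingency tables via Lorentzian polynomials, Israel J. Math. 253 (2023), 43--90.
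\bibitem{BL} P.~Br\"and\'en and M.~Leander, Multivariate $P$-Eulerian polynomials, arXiv:1604.04140.
\bibitem{BJ} B.~Braun and A.~Jal, Order polytopes of generalized snake posets are $h^*$-real-rooted, arXiv:2607.00922.
\bibitem{Brenti} F.~Brenti, Unimodal, log-concave and P\'olya frequency sequences in combinatorics, Mem. Amer. Math. Soc. 81 (1989), no.~413.
\bibitem{CF} Y.~Cao and H.~Fu, Real-rooted Ehrhart $h^*$-polynomials of crown posets and wheel and whirl matroids, arXiv:2610.40496.
\bibitem{FV} J.~Fran\c con and G.~Viennot, Permutations selon leurs pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi, Discrete Math. 28 (1979), 21--35.
\bibitem{HMMS} J.~Huh, J.~P.~Matherne, K.~M\'esz\'aros and A.~St.~Dizier, Logarithmic concavity of Schur and related polynomials, Trans. Amer. Math. Soc. 375 (2022), 4411--4427.
\bibitem{Mu} K.~Murota, Discrete Convex Analysis, SIAM, Philadelphia, 2003.
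\bibitem{Ne} J.~Neggers, Representations of finite partially ordered sets, J. Combin. Inform. System Sci. 3 (1978), 113--133.
\bibitem{RW} V.~Reiner and V.~Welker, On the Charney--Davis and Neggers--Stanley conjectures, J. Combin. Theory Ser. A 109 (2005), 247--280.
\bibitem{Stan} R.~P.~Stanley, Ordered structures and partitions, Mem. Amer. Math. Soc. 119 (1972).
\bibitem{Stem} J.~R.~Stembridge, Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge, Trans. Amer. Math. Soc. 359 (2007), 1115--1128.
\bibitem{To} E.~Torres, Real-rootedness and log-concavity of zigzag Eulerian polynomials, arXiv:2611.22110.
\bibitem{Wa1} D.~G.~Wagner, Enumeration of functions from posets to chains, European J. Combin. 13 (1992), 313--324.
\bibitem{Wa3} D.~G.~Wagner, Multivariate stable polynomials: theory and applications, Bull. Amer. Math. Soc. 48 (2011), 53--84.
\end{thebibliography}
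\end{document}
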